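\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{que}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\begin{document}

\title{Loewy lengths of character rings and Sylow normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character ring, Loewy length, Sylow normalizer}
\subjclass[2020]{Primary 20C15; Secondary 19A31, 20D20}

\begin{abstract}
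Let $G$ be a finite group, let $p$ be a prime, and let $P$ be a Sylow $p$-subgroup of $G$. C. Bonnaf\'e asked whether the principal blocks of the character rings of $G$ and of $\norm GP$, reduced modulo $p$, always have the same Loewy length. We show that the answer is negative for every prime $p$. In fact, among solvable groups of derived length three, the local Loewy length can grow quadratically with the global one. We also give counterexamples that are simple groups.
\end{abstract}

\maketitle

\section{Introduction}

A great deal of the character theory of a finite group $G$ at a prime $p$ is visible in the normalizer of a Sylow $p$-subgroup $P$. The best known statements of this kind count irreducible characters. Much less is understood about the way in which characters multiply, and about how much of this multiplication is local.

\medskip

Let $R(G)$ be the ring of generalized characters of $G$, and let $k$ be a large enough field of characteristic $p$. The commutative algebra $k\otimes R(G)$ was studied by C. Bonnaf\'e in \cite{Bo}. Its blocks are indexed by the $p$-regular conjugacy classes of $G$, and the block attached to the identity is called the \textbf{principal block}. Following \cite{Bo}, we write $\ell_p(G,1)$ for the Loewy length of this block, that is, for the smallest integer $\ell$ such that the $\ell$-th power of its radical is zero. In Section 7 of \cite{Bo}, Bonnaf\'e raised the following.

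\begin{que}[Bonnaf\'e]
Let $G$ be a finite group and let $P\in\Syl_p(G)$. Does the equality
$$\ell_p(G,1)=\ell_p(\norm GP,1)$$
always hold?
\end{que}

Bonnaf\'e proved this equality when $P$ is abelian (Example 3.8 of \cite{Bo}). He also checked it by computer for all groups of order at most $200$, for all subgroups of ${\sf S}_8$, for the exceptional Weyl groups, for the alternating groups of degree at most $12$, for the groups ${\rm PSL}_2(q)$ with $q\le 27$, and for some other small simple groups. This evidence is remarkable, because the two blocks in question usually have different dimensions. We are not aware of any later work on the question.

\medskip

Our main result answers it in the negative for every prime, and shows that the two Loewy lengths need not have the same order of magnitude.

\begin{thmA}
Let $p$ be a prime, let $n>1$ be a power of $p$, and let $r\ge 1$ be an integer. Then there is a solvable group $G$ of derived length at most $3$ such that
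$$\ell_p(G,1)=n+r \qquad\text{and}\qquad \ell_p(\norm GP,1)\ge r\left\lfloor \frac{n+1}{4}\right\rfloor+1,$$
where $P\in\Syl_p(G)$.
\end{thmA}

These groups are counterexamples as soon as $r\ge n\ge 7$. If we take $r=n$, then we obtain, for each fixed $p$, solvable groups in which $\ell=\ell_p(G,1)$ is arbitrarily large and
$$\ell_p(\norm GP,1)>\frac{\ell(\ell-4)}{16}.$$
For $p=2$, our groups have self-normalizing Sylow $2$-subgroups.

\medskip

The equality also fails for some simple groups, although for a quite different reason.

\begin{thmB}
Suppose that $p=3$ and $G$ is one of ${}^2F_4(2)'$, ${\rm Ru}$ or ${\rm J}_4$, or that $p=5$ and $G={\rm Th}$. Let $P\in \Syl_p(G)$. Then $\ell_p(G,1)=2$ and $\ell_p(\norm GP,1)\ge 3$.
\end{thmB}

To put these examples in context, we record what remains true. The following is elementary, and we claim no originality for it. The inequality comes from the usual transfer argument, and the case of equality is the fusion argument that accounts for abelian Sylow subgroups.

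\begin{thmC}
Let $P\in\Syl_p(G)$ and let $P\le H\le G$. Then $\ell_p(G,1)\le \ell_p(H,1)$. Equality holds if any two $G$-conjugate elements of $P$ are $H$-conjugate.
\end{thmC}

In particular, Bonnaf\'e's equality holds for metanilpotent groups, so the derived length in Theorem A cannot be lowered.

\medskip

The groups in Theorem A consist of semilinear affine maps on $r$ copies of the field with $p^n$ elements. In $G$, the multiplicative group of the field fuses all the non-trivial characters of each copy, and for this reason each copy adds only $1$ to the Loewy length. In $\norm GP$ only the scalars from the prime field survive. Each copy then splits into $n$ coordinates, and contributes about $n/4$ factors to a product of characters that is not zero modulo $p$.

\medskip

In Section \ref{secprelim} we describe the principal block in terms of restriction to $P$. Theorems B and C are proved in Section \ref{secBC}. In Section \ref{secgroups} we introduce our solvable groups and compute their principal blocks, and in Section \ref{secA} we deal with their Sylow normalizers and complete the proof of Theorem A.

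\section{Preliminaries on character rings}\label{secprelim}

Our notation for characters is that of \cite{Is}. We fix a prime $p$, a finite group $G$ and $P\in\Syl_p(G)$. Let $\OC$ be the localization, at a maximal ideal containing $p$, of the ring of integers of a number field containing the $|G|$-th roots of unity, and let $k$ be its residue field. We view $\OC R(G)=\OC\otimes R(G)$ as a ring of class functions.

It is a standard consequence of Brauer's induction theorem that the characteristic function $e$ of the set of $p$-elements of $G$ belongs to $\OC R(G)$, and that its image $\bar e$ in $k\otimes R(G)$ is a primitive idempotent. (See \cite{Bo}, and also Section 11.4 of \cite{Se}.) The principal block of $k\otimes R(G)$ is the local algebra $(k\otimes R(G))\bar e$.

\medskip

It is convenient to have a model of this block over the prime field. Let
$$R(G)_P=\{\chi_P \mid \chi\in R(G)\},$$
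which is a subring of $R(P)$, and let
$$A(G)=R(G)_P/pR(G)_P.$$
If $\chi\in R(G)$, then $\overline\chi$ denotes the image of $\chi_P$ in $A(G)$. We set
$$J(G)=\{\overline\chi \mid \chi\in R(G) \text{ and $p$ divides } \chi(1)\}.$$
This is an ideal of $A(G)$ with quotient $\FF_p$.

\begin{lem}\label{model}
With the previous notation, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The principal block of $k\otimes R(G)$ is isomorphic to $k\otimes A(G)$.
\item $A(G)$ is a local $\FF_p$-algebra with radical $J(G)$, and $\ell_p(G,1)$ is the smallest integer $\ell$ such that $J(G)^\ell=0$.
\item The dimension of $A(G)$ is the number of conjugacy classes of $p$-elements of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
By Sylow's theorem, a class function of $G$ vanishes on $P$ if and only if it vanishes on all $p$-elements. Hence the kernel of the restriction map $\OC R(G)\to \OC R(P)$ is $\OC R(G)(1-e)$. Its image is the $\OC$-span of $R(G)_P$, which is isomorphic to $\OC\otimes R(G)_P$ because $\OC$ is flat over $\ZZ$. Thus
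$$\OC R(G)e\cong \OC\otimes R(G)_P,$$
and (a) follows by tensoring with $k$. By comparing ranks we obtain (c).

Now $k\otimes J(G)$ is an ideal of codimension one in the local algebra $k\otimes A(G)$, so it is the radical. Since $(k\otimes J(G))^m=k\otimes J(G)^m$ for every $m\ge 1$, part (b) follows.
\end{proof}

All our lower bounds will be obtained in the following way.

\begin{lem}\label{lower}
Suppose that $\chi_1,\ldots,\chi_m$ are characters of $G$ of degree divisible by $p$. Assume that there are a subgroup $U\le P$ and $\lambda\in\Irr(U)$ such that $p$ does not divide $[(\chi_1\cdots\chi_m)_U,\lambda]$. Then $\ell_p(G,1)\ge m+1$.
\end{lem}

\begin{proof}
By hypothesis, $(\chi_1\cdots\chi_m)_U$ is not in $pR(U)$. Therefore $(\chi_1\cdots\chi_m)_P$ is not in $pR(G)_P$, and $\overline{\chi_1}\cdots\overline{\chi_m}$ is a non-zero element of $J(G)^m$. Now apply Lemma \ref{model}(b).
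\end{proof}

\section{Theorems B and C}\label{secBC}

We begin with a more precise form of Theorem C.

\begin{thm}\label{embedding}
Let $P\in\Syl_p(G)$ and let $P\le H\le G$. Then restriction of characters induces an injective algebra homomorphism $A(G)\to A(H)$, and $\ell_p(G,1)\le\ell_p(H,1)$. If any two $G$-conjugate elements of $P$ are $H$-conjugate, then this map is an isomorphism, and $\ell_p(G,1)=\ell_p(H,1)$.
\end{thm}

\begin{proof}
The homomorphism is induced by the inclusion $R(G)_P\subseteq R(H)_P$. Suppose that $\chi\in R(G)$ and that $\overline\chi$ lies in its kernel. Then $\chi_P=p\alpha$ for some $\alpha\in R(P)$, and so
$$\chi\cdot(1_P)^G=(\chi_P)^G=p\,\alpha^G.$$
The character $(1_P)^G$ has degree prime to $p$. By Lemma \ref{model}(b), its image in $A(G)$ is a unit, and we conclude that $\overline\chi=0$.

Since the homomorphism sends $J(G)$ into $J(H)$, we have that $J(H)^m=0$ implies $J(G)^m=0$. This gives the inequality. Under the last hypothesis, $G$ and $H$ have the same number of classes of $p$-elements, so $A(G)$ and $A(H)$ have the same dimension by Lemma \ref{model}(c).
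\end{proof}

\begin{cor}
Let $P\in\Syl_p(G)$, and suppose that $G$ has a normal $p'$-subgroup $K$ such that $KP$ is normal in $G$. Then $\ell_p(G,1)=\ell_p(\norm GP,1)$. In particular, this equality holds if $G$ is metanilpotent.
\end{cor}

\begin{proof}
By the Frattini argument, $G=\norm GP K$. Suppose that $x$ and $x^g$ lie in $P$, and write $g=hu$ with $h\in\norm GP$ and $u\in K$. Then $y=x^h\in P$ and $y^{-1}y^u\in P\cap K=1$. Hence $x^g=x^h$, and Theorem \ref{embedding} applies.

If $M$ is a nilpotent normal subgroup of $G$ with $G/M$ nilpotent, let $K$ be the $p$-complement of $M$. Then $KP=MP$ is normal in $G$.
\end{proof}

For Theorem B, we need the following observation on normal Sylow subgroups.

\begin{lem}\label{nonabelian}
Suppose that the finite group $N$ has a non-abelian normal Sylow $p$-subgroup $P$. Then $\ell_p(N,1)\ge 3$.
\end{lem}

\begin{proof}
Choose a non-linear $\theta\in\Irr(P)$, and let $\chi\in\Irr(N)$ lie over $\theta$. By Clifford's theorem, $\chi_P=f(\theta_1+\cdots+\theta_t)$, where the $\theta_i$ are the distinct $N$-conjugates of $\theta$. Thus $p$ divides $\chi(1)$. On the other hand, $ft=\chi(1)/\theta(1)$ divides $|N:P|$ by Corollary 11.29 of \cite{Is}. If $\psi$ is the complex conjugate of $\chi$, then
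$$[(\chi\psi)_P,1_P]=[\chi_P,\chi_P]=f^2t$$
is not divisible by $p$. The result follows from Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use two facts from \cite{Atlas}: in each of the four cases, $P$ is extraspecial of order $p^3$, and all the non-trivial $p$-elements of $G$ are conjugate. By Lemma \ref{model}, $A(G)$ has dimension $2$, and its radical $J(G)$ has dimension $1$. Hence $J(G)^2=0$ and $\ell_p(G,1)=2$. By Lemma \ref{nonabelian}, we have that $\ell_p(\norm GP,1)\ge 3$.
\end{proof}

\section{A family of semilinear groups}\label{secgroups}

For the rest of the paper, we fix a power $n>1$ of $p$ and an integer $r\ge 1$. Let $F$ be the field with $p^n$ elements, and let $\Gamma=\Gal(F/\FF_p)=\langle\sigma\rangle$, a cyclic group of order $n$. We let $G$ be the group of all the permutations of $F^r$ of the form
\begin{equation}\label{maps}
(v_1,\ldots,v_r)\mapsto \bigl(t_1\gamma(v_1)+b_1,\ \ldots,\ t_r\gamma(v_r)+b_r\bigr),
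\end{equation}
where $t_i\in F^\times$, $b_i\in F$ and $\gamma\in\Gamma$. It is important that the same automorphism $\gamma$ is used in all the components.

Let $V\cong F^r$ be the subgroup of translations, and let $T\cong(F^\times)^r$ be the subgroup of the maps \eqref{maps} with $\gamma=1$ and $b_i=0$ for all $i$. Then
$$G=V\rtimes(T\rtimes\Gamma)$$
is solvable of derived length at most $3$, and $P=V\Gamma$ is a Sylow $p$-subgroup of $G$.

\medskip

For $1\le i\le r$, the group $G$ acts on $F$ through the $i$-th component of \eqref{maps}. Let $\pi_i$ be the permutation character of this action. If $I\subseteq\{1,\ldots,r\}$, we write
$$\pi_I=\prod_{i\in I}\pi_i \qquad\text{and}\qquad \chi_I=\prod_{i\in I}(\pi_i-1_G).$$
Both are characters of $G$, and $\pi_\emptyset=\chi_\emptyset=1_G$. As usual, we identify the characters of a factor group with their inflations.

Recall Gallagher's theorem (Corollary 6.17 of \cite{Is}): if $K$ is a normal subgroup of $G$ and $\chi$ is a character of $G$ such that $\chi_K$ is irreducible, then the irreducible characters of $G$ that lie over $\chi_K$ are the products $\beta\chi$ with $\beta\in\Irr(G/K)$.

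\begin{lem}\label{characters}
Every irreducible character of $G$ has the form $\beta\chi_I$, for some $I\subseteq\{1,\ldots,r\}$ and some $\beta\in\Irr(G/V)$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive complex $p$-th root of unity, and let $\Tr:F\to\FF_p$ be the trace. The irreducible characters of $V$ are the maps
$$\mu_a(b_1,\ldots,b_r)=\zeta^{\Tr(a_1b_1+\cdots+a_rb_r)},$$
where $a=(a_1,\ldots,a_r)\in F^r$. Let us call $\{i\mid a_i\ne 0\}$ the support of $\mu_a$.

Fix $I$. Let $T_I$ be the subgroup of those $t\in T$ with $t_i=1$ for all $i\notin I$, and let $K=VT_I$, a normal subgroup of $G$. Since $(\pi_i)_V$ is the inflation of the regular character of the $i$-th copy of $F$, we see that $(\chi_I)_V$ is the sum of the characters $\mu_a$ with support $I$, each appearing once. The group $T_I$ permutes these characters regularly. Hence $(\mu_a)^K$ is irreducible for every $\mu_a$ with support $I$, and by Frobenius reciprocity and a comparison of degrees, $(\mu_a)^K=(\chi_I)_K$.

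Now, any $\chi\in\Irr(G)$ lies over some $\mu_a$. If $I$ is the support of $\mu_a$ and $K=VT_I$, then $\chi$ lies over the irreducible character $(\chi_I)_K$. By Gallagher's theorem, $\chi=\beta\chi_I$ for some $\beta\in\Irr(G/K)\subseteq\Irr(G/V)$.
\end{proof}

We view $R(\Gamma)=R(P/V)$ as a subring of $R(P)$. Since $G/VT\cong\Gamma$, every character of $P/V$ extends to $G/V$. Therefore restriction to $P$ maps $R(G/V)$ onto $R(\Gamma)$.

\begin{lem}\label{free}
The ring $R(G)_P$ is a free $R(\Gamma)$-module, and the $2^r$ characters $(\pi_I)_P$ form a basis. Also, if $\tau$ is the permutation character of $\Gamma$ acting on $F$, then
$$(\pi_i^2)_P=\tau\cdot(\pi_i)_P$$
for $1\le i\le r$.
\end{lem}

\begin{proof}
By Lemma \ref{characters}, the characters $(\chi_I)_P$ generate $R(G)_P$ as an $R(\Gamma)$-module. Suppose that $\sum_I\beta_I(\chi_I)_P=0$, where $\beta_I\in R(\Gamma)$. The irreducible constituents of $\beta_I(\chi_I)_P$ lie over characters of $V$ with support $I$, and $P$-conjugate characters of $V$ have the same support. Thus different summands have no constituent in common, and $\beta_I(\chi_I)_P=0$ for every $I$. If $\gamma\in\Gamma$, then $\gamma$ fixes at least $p$ elements of $F$, and so
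$$\chi_I(\gamma)=(\tau(\gamma)-1)^{|I|}\ne 0.$$
It follows that $\beta_I=0$. Hence the $(\chi_I)_P$ form a basis. Since $\pi_I=\sum_{I'\subseteq I}\chi_{I'}$, the same is true of the $(\pi_I)_P$.

An element $x\in P$ acts on the $i$-th copy of $F$ as $v\mapsto\gamma(v)+b_i$, where $\gamma$ is the image of $x$ in $\Gamma$. The set of fixed points of this map is either empty or an additive coset of the fixed field of $\gamma$. Hence $\pi_i(x)$ is either $0$ or $\tau(\gamma)$, and this proves the last assertion.
\end{proof}

We can now compute the global Loewy length.

\begin{thm}\label{global}
We have that $\ell_p(G,1)=n+r$.
\end{thm}

\begin{proof}
Let $\xi$ be a faithful linear character of $G/VT\cong\Gamma$. In $A(G)$, write
$$y=\overline{\xi}-1,\qquad x_i=\overline{\pi_i},\qquad x_I=\prod_{i\in I}x_i.$$
The elements $(\xi_P-1_P)^j$ with $0\le j<n$ form a $\ZZ$-basis of $R(\Gamma)$. By Lemma \ref{free}, the elements
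$$y^jx_I \qquad (0\le j<n,\quad I\subseteq\{1,\ldots,r\})$$
form an $\FF_p$-basis of $A(G)$. Since $n$ is a power of $p$, we have that $y^n=\overline{\xi}^{\,n}-1=0$. Since $\tau(1)=p^n$ is divisible by $p$, the image of $\tau$ in $A(G)$ is a polynomial in $y$ with zero constant term. Using Lemma \ref{free} again, we find a polynomial $h$ over $\FF_p$ such that
\begin{equation}\label{square}
x_i^2=y\,h(y)\,x_i
\end{equation}
for all $i$.

For $m\ge 0$, let $J_m$ be the span of the basis elements $y^jx_I$ with $j+|I|\ge m$. The elements $y,x_1,\ldots,x_r$ lie in $J(G)$, and $J_1$ has codimension one. Hence $J(G)=J_1$. We have that $yJ_m\subseteq J_{m+1}$. Also $x_iJ_m\subseteq J_{m+1}$: indeed, $x_i\cdot y^jx_I=y^jx_{I\cup\{i\}}$ if $i\notin I$, while $x_i\cdot y^jx_I=y^{j+1}h(y)x_I$ if $i\in I$, by \eqref{square}. Therefore $J(G)^m\subseteq J_m$ for every $m$, and in particular $J(G)^{n+r}=0$.

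On the other hand, the basis element $y^{n-1}x_1\cdots x_r$ lies in $J(G)^{n+r-1}$. The result follows from Lemma \ref{model}(b).
\end{proof}

\section{Theorem A}\label{secA}

We keep the notation of Section \ref{secgroups}, and we write $N=\norm GP$.

\begin{lem}\label{normalizer}
The group $N$ consists of the maps \eqref{maps} such that $t_i\in\FF_p^\times$ for all $i$. In particular, $N=P$ if $p=2$.
\end{lem}

\begin{proof}
Since $G=PT$, we have that $N=P(N\cap T)$. An element $t\in T$ normalizes $P$ if and only if it normalizes $\Gamma=P\cap T\Gamma$. In this case $[t,\Gamma]\subseteq T\cap\Gamma=1$. Thus $N\cap T=\cent T\Gamma=(\FF_p^\times)^r$.
\end{proof}

By the normal basis theorem, there is $w\in F$ such that the elements $\sigma^j(w)$, for $j\in\ZZ/n\ZZ$, form a basis of $F$ over $\FF_p$. For $v\in F$, write
$$v=\sum_{j\in\ZZ/n\ZZ}c_j(v)\,\sigma^j(w),$$
with $c_j(v)\in\FF_p$. If $t\in\FF_p^\times$, $b\in F$ and $s\in\ZZ$, then
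\begin{equation}\label{shift}
c_{j+s}\bigl(t\sigma^s(v)+b\bigr)=t\,c_j(v)+c_{j+s}(b).
\end{equation}
For $1\le i\le r$, $j\in\ZZ/n\ZZ$ and $c\in\FF_p$, consider the affine hyperplane
$$H(i,j,c)=\{(v_1,\ldots,v_r)\in F^r \mid c_j(v_i)=c\}.$$
By Lemma \ref{normalizer} and \eqref{shift}, an element of $N$ with $\gamma=\sigma^s$ sends $H(i,j,c)$ to $H(i,j+s,t_ic+c_{j+s}(b_i))$. Hence, for $1\le d<n$, the group $N$ permutes the set of ordered pairs
$$\Omega_{i,d}=\bigl\{\bigl(H(i,j,c),\,H(i,j+d,c')\bigr) \bigm| j\in\ZZ/n\ZZ,\ c,c'\in\FF_p\bigr\}.$$
We denote by $\eta_{i,d}$ the corresponding permutation character of $N$. Its degree is $np^2$.

\medskip

Next we restrict these characters to $V$. Let $\zeta$ be a primitive complex $p$-th root of unity, and define $\lambda_{i,j}\in\Irr(V)$ by
$$\lambda_{i,j}(b_1,\ldots,b_r)=\zeta^{c_j(b_i)}.$$
The $rn$ characters $\lambda_{i,j}$ form a basis of the elementary abelian group $\Irr(V)$. The permutation character of $V$ on the $p$ parallel hyperplanes $H(i,j,c)$, with $c\in\FF_p$, is
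$$z_{i,j}=1_V+\lambda_{i,j}+\cdots+\lambda_{i,j}^{p-1}.$$
Therefore
\begin{equation}\label{eta}
(\eta_{i,d})_V=\sum_{j\in\ZZ/n\ZZ}z_{i,j}\,z_{i,j+d}.
\end{equation}

In order to multiply these expressions, we shall use the following.

\begin{lem}\label{pairs}
Let $m\ge 1$ be an integer with $4m\le n+1$, and let $S$ be the image of $\{0,1,\ldots,2m-1\}$ in $\ZZ/n\ZZ$. Then there is exactly one tuple $(j_1,\ldots,j_m)\in(\ZZ/n\ZZ)^m$ such that
$$S=\bigcup_{s=1}^m\{j_s,\ j_s+2s-1\}.$$
\end{lem}

\begin{proof}
The choice $j_s=m-s$ gives the pairs $\{m-s,m+s-1\}$, and these cover $S$.

Conversely, suppose that $(j_1,\ldots,j_m)$ is such a tuple. Since $|S|=2m$, the $m$ pairs are disjoint. Represent $j_s$ by an integer between $0$ and $2m-1$. Then
$$0\le j_s+2s-1\le 4m-2<n,$$
so the integer $j_s+2s-1$ also lies between $0$ and $2m-1$. Thus we have a partition of the set of integers $\{0,\ldots,2m-1\}$ into pairs with differences $1,3,\ldots,2m-1$. The pair with difference $2m-1$ has to be $\{0,2m-1\}$. The pair with difference $2m-3$ is then contained in $\{1,\ldots,2m-2\}$, so it is $\{1,2m-2\}$. Continuing in this way, we get that $j_s=m-s$ for every $s$.
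\end{proof}

\begin{thm}\label{local}
Let $m=\lfloor (n+1)/4\rfloor$. Then $\ell_p(N,1)\ge rm+1$.
\end{thm}

\begin{proof}
We may assume that $m\ge 1$. Let $S$ be as in Lemma \ref{pairs}, and let
$$\eta=\prod_{i=1}^r\prod_{s=1}^m\eta_{i,2s-1}
\qquad\text{and}\qquad
\Lambda=\prod_{i=1}^r\prod_{j\in S}\lambda_{i,j}\in\Irr(V).$$
Then $\eta$ is a product of $rm$ characters of $N$ of degree divisible by $p$. By Lemma \ref{lower}, it is enough to show that $[\eta_V,\Lambda]=1$.

By \eqref{eta}, the character $\eta_V$ is the sum of the products
\begin{equation}\label{term}
\prod_{i=1}^r\prod_{s=1}^m z_{i,\,j(i,s)}\ z_{i,\,j(i,s)+2s-1},
\end{equation}
taken over all the choices of the $rm$ elements $j(i,s)\in\ZZ/n\ZZ$. Recall that the $\lambda_{i,j}$ are independent in $\Irr(V)$. Hence, if $\Lambda$ is a constituent of \eqref{term}, then each of the $2rm$ characters $z_{i,j}$, with $1\le i\le r$ and $j\in S$, occurs among the factors of \eqref{term}. There are only $2rm$ factors, so each of these characters occurs exactly once, and no other occurs. In other words,
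$$S=\bigcup_{s=1}^m\{j(i,s),\ j(i,s)+2s-1\}$$
for every $i$. By Lemma \ref{pairs}, this happens for exactly one choice of the $j(i,s)$. For this choice, \eqref{term} equals $\prod_{i=1}^r\prod_{j\in S}z_{i,j}$, which contains $\Lambda$ with multiplicity one. Thus $[\eta_V,\Lambda]=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
The group $G$ of Section \ref{secgroups} has derived length at most $3$, and the two assertions on Loewy lengths are Theorems \ref{global} and \ref{local}.
\end{proof}

Theorem A shows that any upper bound for $\ell_p(\norm GP,1)$ in terms of $\ell_p(G,1)$ has to be at least quadratic, even for a fixed prime and for solvable groups. We do not know whether such a bound exists.

\begin{thebibliography}{99}

\bibitem{Bo} C. Bonnaf\'e, On the character ring of a finite group, arXiv:math/0604224 (2006).

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, Eynsham, 1985.

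\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem{Se} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, New York, 1977.

\end{thebibliography}

\end{document}
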